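\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage{natbib}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\X{\mathcal{X}}\def\I{\mathcal{I}}\def\J{\mathcal{J}}\def\M{\mathcal{M}}
\def\D{\mathcal{D}}\def\B{\mathcal{B}}\def\S{\mathcal{S}}\def\H{\mathcal{H}}
\def\id{\mathbf{1}}\def\d{\,\mathrm{d}}
\newcommand{\VaR}{\mathrm{VaR}}\newcommand{\ES}{\mathrm{ES}}
\newcommand{\Eff}{\I^{p,d}_{\rho,\psi}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Insurance menus that induce the Expected Shortfall}
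\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang and Zitikis asked which risk measures of an insured and an insurer make a given menu of contracts Pareto optimal for all losses that exceed a level $d$ with probability $1-p$. Their main theorem states that the menu of deductible contracts leads exactly to the mixtures of the Expected Shortfall (ES) and the mean. We show that this is false, and we find all law-invariant convex risk measures for which that menu is efficient. We then determine every menu that does lead exactly to the mixtures, both for convex and for coherent risk measures. Law invariance is not needed: without it, only the probability in the mean is left free. Convexity is not needed either if the menu offers no insurance, full insurance and one other quota share. For coherent risk measures a single contract suffices, and in general the least number of contracts is three.
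\end{abstract}

\section{Introduction}

Since \cite{A63} established the optimality of deductibles, the theory of insurance design has mostly started from preferences and derived contracts; see \cite{CC20} for a survey of the results based on risk measures. \cite{WWZ}, henceforth WWZ, went in the opposite direction. They prescribed a menu of contracts and asked for the risk measures under which every contract on it is efficient.

Their aim was to explain the place of the Expected Shortfall (ES) in insurance. Outside insurance, ES and its mixtures with the mean have been characterized by additivity for concentrated risks \citep{WZ21}, by concentration aversion \citep{HWWW}, as coherent Bayes risk measures \citep{EMWW21}, and recently through random assignment of losses \citep{BLV26}. The lower semicontinuity that separates ES from the mixtures is studied further by \cite{AL24}. The main result of WWZ is an insurance counterpart of these theorems. It says that, for law-invariant convex risk measures, the contracts with deductible $d$ are efficient for all losses $X$ with $\P(X\le d)=p$ if and only if both parties use the same mixture of $\ES_p$ and the mean.

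This statement fails. Deductible contracts never share a loss below the deductible, and so they say little about how such losses are assessed. For instance, they are all efficient when both parties use $\ES_q$ with $q<p$ (Example \ref{ex:counter}). Theorem \ref{thm:ded} gives the full solution under the hypotheses of WWZ. The two risk measures may differ, and the mixtures are only the smallest solutions.

It remains to decide whether efficient contracts can single out ES at all. Our main result, Theorem \ref{thm:main}, lists all menus that do. The essential requirement is that the no-sabotage condition \citep{HMS83,CD03} holds across the level $d$ and fails somewhere on each side of it. For coherent risk measures this is necessary and sufficient. For convex risk measures, one must add that either party can be left with the whole loss at $d$ and with arbitrarily large losses above $d$. The theorem does not assume law invariance, and for menus containing the basic quota shares it does not assume convexity. As a consequence, the efficiency of one two-step contract, together with coherence and lower semicontinuity, forces both parties to use $\ES_p$.

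The closest work in spirit, apart from WWZ, is \cite{CWW25}. Building on \cite{MMWW25}, they study which sets of contracts characterize weak or strong risk aversion, and show that one contract can be enough. Their criterion is the insurance propensity of one agent with a law-invariant preference, whereas ours is efficiency between two agents. Our proof uses the inf-convolution of risk measures \citep{BE05} and an exchange argument showing that a failure of no-sabotage makes the inf-convolution locally affine. This is related to the principle behind comonotonic improvement \citep{LM94} and to the collapse to the mean \citep{BKMS21}, but both of those rely on law invariance.

Sections \ref{sec:risk} and \ref{sec:design} introduce the risk measures and the contracts. The results are stated in Section \ref{sec:char} and proved in Section \ref{sec:tech}. Statements of WWZ are quoted and numbered as in their arXiv version of September 2021.

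\section{Preliminaries on risk measures}\label{sec:risk}

Let $(\Omega,\mathcal F,\P)$ be atomless, let $\X=L^\infty$ with norm $\|\cdot\|$, and let $\X_+$ be its positive cone. A \emph{monetary risk measure} is a map $\rho:\X\to\R$ that is increasing and satisfies $\rho(X+m)=\rho(X)+m$ for $m\in\R$. We always include the normalization $\rho(0)=0$ in this term. Such a map is $1$-Lipschitz. It is a \emph{convex risk measure} if it is also convex, and \emph{coherent} if it is moreover positively homogeneous. It is \emph{law invariant} if $\rho(X)$ depends only on the distribution of $X$.

We write $\VaR_t(X)=\inf\{x:\P(X\le x)\ge t\}$ and $\ES_q(X)=\frac1{1-q}\int_q^1\VaR_t(X)\d t$ for $q\in[0,1)$. An increasing concave $h:[0,1]\to[0,1]$ with $h(0)=0$ and $h(1)=1$ defines the coherent distortion risk measure
$$\rho_h(X)=\int_0^\infty h(\P(X>x))\d x+\int_{-\infty}^0\big(h(\P(X>x))-1\big)\d x .$$
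A \emph{charge} is a finitely additive probability $Q$ on $\mathcal F$ that vanishes on $\P$-null sets. For $\lambda\in[0,1]$ and a charge $Q$, we call
$$\ES_p^{\lambda,Q}=\lambda\ES_p+(1-\lambda)\E_Q$$
a \emph{mixture}. For $Q=\P$ this is the $\ES/\E$-mixture $\ES_p^\lambda$ of WWZ.

Following \cite{WZ21}, an event $T$ with $\P(T)=1-q$ is a \emph{$q$-tail event} of $X$ if the values of $X$ on $T$ are almost surely at least its values on $T^c$. We use three standard facts; see \citet[Chapter 4]{FS16} and \cite{WZ21}.
\begin{enumerate}[(F1)]
\item We have $\ES_q(X)=\max\{\E[ZX]:0\le Z\le 1/(1-q),\ \E[Z]=1\}$. Every $X$ has a $q$-tail event $T$, and $\ES_q(X)=\E[X|T]$. In particular, $\ES_q$ is additive for random variables with a common $q$-tail event.
\item A convex risk measure $\rho$ has a \emph{subgradient} at each $X$, that is, a charge $Q$ with $\rho(Y)\ge\rho(X)+\E_Q[Y-X]$ for all $Y\in\X$.
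\item If $Z\in\X_+$, $\E[Z]=1$ and $h(t)=\int_{1-t}^1\VaR_s(Z)\d s$, then $\rho_h(Y)$ is the supremum of $\E[ZY']$ over all $Y'$ distributed as $Y$.
\end{enumerate}

\section{Efficient contracts and menus}\label{sec:design}

A \emph{contract} is a Borel function $f$ on $[0,\infty)$ with $0\le f(x)\le x$, and $\I_0$ is the set of all contracts. The insurer pays $f(X)$ and the insured retains $\bar f(X)=X-f(X)$. Full insurance is denoted by $\iota(x)=x$, and the contracts $\alpha\iota$ with $\alpha\in[0,1]$ are the \emph{quota shares}. A \emph{menu} is any subset of $\I_0$.

Let $\rho$ and $\psi$ be the monetary risk measures of the insured and the insurer. A contract is \emph{efficient} for $X\in\X_+$ if it minimizes
$$\rho(\bar g(X))+\psi(g(X))\quad\text{over }g\in\I_0 .$$
By Proposition 3.1 of WWZ, this is the same as Pareto optimality for every premium functional. Fix $p\in(0,1)$ and $d>0$; Remark \ref{rem:boundary} treats $p=0$ and $d=0$. As in WWZ, let
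$$\X_p^d=\{X\in\X_+:\P(X\le d)=p\},$$
and let $\Eff$ be the set of contracts that are efficient for every $X\in\X_p^d$. Their \emph{deductible menu} is
$$\I_1^d=\{f\in\I_0: f\text{ is increasing and }f(x)\le(x-d)_+\text{ for all }x\}.$$

The natural domain for the problem is
$$\D^d=\{X\in\X:\VaR_p(X)-\essinf X\le d\}.$$
It contains $g(X)$ and $\bar g(X)$ for all $g\in\I_0$ and $X\in\X_p^d$. Hence $\Eff$ depends only on the restrictions of $\rho$ and $\psi$ to $\D^d$. A positively homogeneous risk measure is determined by its values on $\D^d$.

\begin{definition}
A pair $a<b$ is a \emph{reversal} of a contract $f$ if $f(b)<f(a)$ or $\bar f(b)<\bar f(a)$. The contract is \emph{anchored} if
$$f(x)\le f(d)\le f(y)\quad\text{and}\quad \bar f(x)\le\bar f(d)\le\bar f(y)\qquad\text{for all }x\le d\le y.$$
The set of anchored contracts is denoted by $\J^d$.
\end{definition}

The no-sabotage condition says that there is no reversal. An anchored contract is continuous at $d$, and each of its reversals lies either \emph{below} $d$ ($b<d$) or \emph{above} $d$ ($a>d$). The set $\J^d$ contains the quota shares and $\I_1^d$, but no contract in $\I_1^d$ has a reversal below $d$.

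\begin{example}[A two-step benefit]\label{ex:step}
For $0<\delta\le d/2$, let
$$f_\delta(x)=\delta\,\id_{\{x\ge d-\delta\}}+\delta\,\id_{\{x\ge d+\delta\}}.$$
This contract is anchored, and its two jumps produce reversals below and above $d$. It belongs to $\I_1^{d-2\delta}$, so it is a deductible contract for a slightly lower deductible.
\end{example}

\begin{proposition}\label{prop:menu}
Suppose that $\rho=\psi=\ES_p^{\lambda,Q}$ on $\D^d$. Then $\Eff=\J^d$ if $\lambda>0$, and $\Eff=\I_0$ if $\lambda=0$.
\end{proposition}

\section{Risk measures implied by efficient menus}\label{sec:char}

\subsection{Main characterization results}

Theorem 4.2 of WWZ states that law-invariant convex risk measures satisfy $\I_1^d\subset\Eff$ if and only if $\rho=\psi=\ES_p^\lambda$ for some $\lambda\ge0$, on a set that contains $\X_p^d$. The ``only if'' part is incorrect.

\begin{example}\label{ex:counter}
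Let $\rho=\psi=\ES_q$ with $0<q<p$. Take $X\in\X_p^d$, $f\in\I_1^d$ and a $q$-tail event $T$ of $X$. On $T^c$ we have $X\le d$, so $f(X)=0$ and $\bar f(X)=X$. On $T$ we have $f(X)\ge0$ and $\bar f(X)\ge X\wedge d$. Thus $T$ is a tail event of both $f(X)$ and $\bar f(X)$, and $\ES_q(\bar f(X))+\ES_q(f(X))=\ES_q(X)$. By subadditivity, $f$ is efficient in $\I_0$, and hence in any smaller class of contracts containing it.

Now let $X$ take the values $0,d,2d$ with probabilities $q,p-q,1-p$. Obtain $X'$ by replacing the two lower values by their conditional mean. Then $X,X'\in\X_p^d$ have the same mean and the same $\ES_p$, but
$$\ES_q(X)-\ES_q(X')=\frac{dq(p-q)}{p(1-q)}>0 .$$
So $\ES_q$ agrees with no $\ES_p^\lambda$ on $\X_p^d$.
\end{example}

The gap is in Lemma 5.2 of WWZ, where an optimal dual density for $X\vee d$ is claimed to be constant on $\{X\le d\}$. Since $X\vee d$ is constant on this event, only the total mass of the density there is determined.

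To state the correct result, for $q\in[0,p]$ let $\H_q$ be the set of concave distortion functions with $h(t)=t/(1-q)$ for $t\in[0,1-p]$.

\begin{theorem}\label{thm:ded}
Let $\rho$ and $\psi$ be law-invariant convex risk measures. Then $\I_1^d\subset\Eff$ if and only if there are $q\in[0,p]$, a nonempty set $\H\subset\H_q$ and a function $\beta:\H\to[0,\infty)$ such that
\begin{equation}\label{eq:ded}
\rho=\sup_{h\in\H}\{\rho_h-\beta(h)\}\ \text{ on }\D^d
\qquad\text{and}\qquad
\sup_{h\in\H}\rho_h\le\psi\le\ES_q\ \text{ on }\X .
\end{equation}
\end{theorem}

The smallest element of $\H_q$ is the distortion function of $\ES_p^\lambda$ with $\lambda=\frac{q(1-p)}{p(1-q)}$, and the largest is that of $\ES_q$. So \eqref{eq:ded} gives
$$\ES_p^\lambda\le\rho\le\psi\le\ES_q\quad\text{on }\D^d,$$
and both bounds are attained. The pair $(\rho,\psi)=(\ES_p^\lambda,\ES_q)$ shows that even the conclusion $\rho=\psi$ can fail.

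We now ask for which menus the equivalence stated by WWZ does hold.

\begin{definition}
A menu $\M$ \emph{identifies ES} in a class of monetary risk measures if, for all $\rho$ and $\psi$ in that class,
\begin{equation}\label{eq:identify}
\M\subset\Eff\iff \rho=\psi=\ES_p^{\lambda,Q}\text{ on }\D^d\text{ for some $\lambda\in[0,1]$ and some charge $Q$.}
\end{equation}
\end{definition}

The answer involves three conditions.
\begin{enumerate}
\item[(A)] \emph{Anchoring}: $\M\subset\J^d$.
\item[(R)] \emph{Reversals}: some contract in $\M$ has a reversal below $d$, and some contract in $\M$, possibly the same one, has a reversal above $d$.
\item[(C)] \emph{Coverage}: $\displaystyle\sup_{f\in\M}f(d)=\sup_{f\in\M}\bar f(d)=d$ and $\displaystyle\sup_{f\in\M,\,x\ge0}f(x)=\sup_{f\in\M,\,x\ge0}\bar f(x)=\infty$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\M$ be a menu.
\begin{enumerate}[(i)]
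\item $\M$ identifies ES among coherent risk measures if and only if {\rm(A)} and {\rm(R)} hold.
\item $\M$ identifies ES among convex risk measures if and only if {\rm(A)}, {\rm(R)} and {\rm(C)} hold.
\item Suppose that $\M$ contains $0$, $\iota$ and $\alpha\iota$ for some $\alpha\in(0,1)$. Then $\M$ identifies ES among monetary risk measures if and only if {\rm(A)} and {\rm(R)} hold.
\end{enumerate}
All three statements remain true if the classes are restricted to law-invariant risk measures, and then one can take $Q=\P$ in \eqref{eq:identify}.
\end{theorem}

In particular, the equivalence of WWZ becomes true on $\D^d$ once full insurance and the contract $f_\delta$ are added to $\I_1^d$. For coherent risk measures, the identity in \eqref{eq:identify} holds on all of $\X$. For convex ones, no menu can give this: the risk measure $\phi_d$ in \eqref{eq:phi} below equals $\ES_p^{1/2}$ on $\D^d$ but not on $\X$.

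Part (iii) and Proposition \ref{prop:menu} yield a characterization that assumes neither convexity nor law invariance.

\begin{corollary}
Monetary risk measures $\rho$ and $\psi$ satisfy $\Eff=\J^d$ if and only if $\rho=\psi=\ES_p^{\lambda,Q}$ on $\D^d$ for some $\lambda\in(0,1]$ and some charge $Q$.
\end{corollary}

As in \cite{WZ21} and WWZ, lower semicontinuity removes the mean. Law invariance then becomes a conclusion.

\begin{corollary}\label{cor:ES}
Let $f$ be an anchored contract with reversals below and above $d$, such as $f_\delta$. Let $\rho$ and $\psi$ be coherent, and let $\rho$ be lower semicontinuous with respect to almost sure convergence. Then $f\in\Eff$ if and only if $\rho=\psi=\ES_p$ on $\X$.
\end{corollary}

\subsection{Designing small menus}

An insurer who wants to test for ES needs very few contracts.

\begin{proposition}\label{prop:small}
The least size of a menu that identifies ES is one among coherent risk measures, three among convex risk measures, and three among monetary risk measures.
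\end{proposition}

The menus $\{f_\delta\}$ and $\{0,\iota,f_\delta\}$ serve in the first two cases. The second one does not serve in the monetary case, which shows that the third quota share cannot simply be dropped from Theorem \ref{thm:main} (iii).

\begin{example}\label{ex:lattice}
With $X'$ an independent copy of $X$, let
$$\rho(X)=\psi(X)=\E[X]+\tfrac12\E\big[\operatorname{dist}(X-X',\delta\mathbb Z)\big].$$
This functional is law invariant, translation invariant and subadditive. It is increasing, because adding $Y\ge0$ to $X$ changes the second term by at most $\E[Y]$. If $Y$ takes values in $\delta\mathbb Z$, then $\rho(X-Y)+\rho(Y)=\rho(X)$. Hence $0$, $\iota$ and $f_\delta$ are all efficient. However, for $\P(H)=1-p$, the function $\rho(t\id_H)=t(1-p)+p(1-p)\operatorname{dist}(t,\delta\mathbb Z)$ is not linear in $t\ge0$. So $\rho$ is not a mixture on $\D^d$.
\end{example}

\section{Proofs of main results and technical lemmas}\label{sec:tech}

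For an event $H$ with $\P(H)=1-p$, let
$$\B_H=\{X\in\X_+: X\le d\text{ on }H^c,\ X\ge d\text{ on }H\},$$
and let $\S_H$ be the set of simple random variables in $\B_H$. By (F1), $\D^d$ consists exactly of the translates of elements of the sets $\B_H$. We also use the inf-convolution
$$\chi(X)=\inf\{\rho(U)+\psi(V):U,V\in\X_+,\ U+V=X\},\qquad X\in\X_+ .$$
It satisfies $\chi\le\min\{\rho,\psi\}$, and it is convex if $\rho$ and $\psi$ are. It is $2$-Lipschitz, as one sees by replacing $V$ with $V\wedge X'$ when passing from $X$ to $X'$. Lemma \ref{lem:value} shows that
\begin{equation}\label{eq:value}
\chi(X)=\rho(\bar f(X))+\psi(f(X))\qquad\text{for all }f\in\J^d\cap\Eff\text{ and }X\in\S_H .
\end{equation}
The lemmas in Section \ref{sec:lemmas} do not depend on the theorems.

\subsection{Proofs of main results}

\begin{proof}[Proof of Proposition \ref{prop:menu}]
The term $\E_Q$ contributes the same amount for every contract. This settles $\lambda=0$ and reduces the case $\lambda>0$ to $\rho=\psi=\ES_p$. The minimal cost is then $\ES_p(X)$. An anchored contract attains it, because $\{X>d\}$ is a common $p$-tail event of $f(X)$ and $\bar f(X)$.

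Conversely, let $f\in\Eff$, $x\le d<y$ and $X=x+(y-x)\id_H$ with $\P(H)=1-p$. We have $\ES_p(v\id_H)=v$ for $v\ge0$, and $\ES_p(v\id_H)\ge(1-p)v>v$ for $v<0$. Efficiency therefore forces $f(x)\le f(y)$ and $\bar f(x)\le\bar f(y)$. Taking $x=d$ shows that $f$ is right-continuous at $d$. Letting $y\downarrow d$ then shows that $f$ is anchored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ded}]
``$\Leftarrow$'': Put $c=1/(1-q)$, and take $X\in\X_p^d$ and $h\in\H$. For $g\in\I_0$, subadditivity gives $\rho_h(X)\le\rho_h(\bar g(X))+\psi(g(X))$. Hence $\rho(X)\le\rho(\bar g(X))+\psi(g(X))$.

Let $f\in\I_1^d$. Then $\bar f(X)\wedge d=X\wedge d$, and both $X$ and $\bar f(X)$ exceed $d$ with probability at most $1-p$. Since $h(t)=ct$ on $[0,1-p]$, we get $\rho_h(X)=\rho_h(\bar f(X))+c\E[f(X)]$. As $\psi\le\ES_q\le c\E$ on $\X_+$,
$$\rho(X)=\rho(\bar f(X))+c\E[f(X)]\ge\rho(\bar f(X))+\psi(f(X)).$$
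Thus $f$ is efficient.

``$\Rightarrow$'': Since $0\in\I_1^d$, we have
\begin{equation}\label{eq:split}
\rho(X)=\rho(\bar f(X))+\psi(f(X)),\qquad f\in\I_1^d,\ X\in\X_p^d.
\end{equation}

\emph{Step 1: indicators.} Let $Y\ge0$ with $\P(Y>0)=1-p$, and let $g$ be an increasing contract. Applying \eqref{eq:split} to $X=d+Y$ and $f(x)=g((x-d)_+)$ gives $\rho(Y)=\rho(\bar g(Y))+\psi(g(Y))$. The choices $g=\iota$ and $g=\iota/2$ yield $\rho(Y)=\psi(Y)=2\rho(Y/2)$. By continuity this holds whenever $Y\ge0$ and $\P(Y>0)\le1-p$. By convexity, $t\mapsto\rho(tY)$ is then linear on $[0,\infty)$.

Let $A,B$ be disjoint subsets of an event $H$ with $\P(H)=1-p$. Take
$$Y=\id_A+(1+\varepsilon)\id_B+\varepsilon\id_{H\setminus(A\cup B)},\qquad g=(1+\varepsilon)\id_{[1+\varepsilon,\infty)},$$
and let $\varepsilon\downarrow0$. This gives $\rho(\id_{A\cup B})=\rho(\id_A)+\rho(\id_B)$. By law invariance and monotonicity, there is $c\in[0,1/(1-p)]$ with
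\begin{equation}\label{eq:c}
\rho(t\id_A)=\psi(t\id_A)=ct\,\P(A)\qquad\text{for }t\ge0\text{ and }\P(A)\le1-p .
\end{equation}

\emph{Step 2: the upper bound.} Let $Q$ be a subgradient of $\rho$ or $\psi$ at some $X$. Testing it at $t\id_A$ and letting $t\to\infty$ gives $Q(A)\le c\P(A)$, first for $\P(A)\le1-p$ and then for all $A$ by additivity. So $Q$ has a density $Z\le c$. In particular $c\ge1$, and $q=1-1/c\in[0,p]$. Testing at $0$ bounds the risk measure at $X$ by $\E[ZX]\le\ES_q(X)$. Hence $\rho\le\ES_q$ and $\psi\le\ES_q$.

\emph{Step 3: the representation.} Let $X\in\S_H$ never take the value $d$, and let $Z$ be the density of a subgradient of $\rho$ at $X$. For small $\varepsilon>0$, \eqref{eq:split} with $f=\varepsilon\id_{[d+\varepsilon,\infty)}$ and \eqref{eq:c} give
$$\rho(X)-c\varepsilon(1-p)=\rho(X-\varepsilon\id_H)\ge\rho(X)-\varepsilon\E[Z\id_H].$$
So $Z=c$ on $H$, and the function $h$ associated with $Z$ in (F3) belongs to $\H_q$.

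For simple $V\ge0$ and small $t>0$, we have $X+tV\in\S_H$. By \eqref{eq:value} with $f=0$,
$$t\E[ZV]\le\rho(X+tV)-\rho(X)=\chi(X+tV)-\rho(X)\le\psi(tV)\le t\psi(V).$$
By translation and continuity, $\psi(V)\ge\E[ZV]$ for all $V\in\X$. Law invariance and (F3) give $\psi\ge\rho_h$.

In the same way, the subgradient inequality gives $\rho\ge\rho_h-(\E[ZX]-\rho(X))$ on $\X$. Equality holds at $X$, because $\rho_h(X)\ge\E[ZX]$. Therefore $\beta(h)=\sup_{Y\in\X}\{\rho_h(Y)-\rho(Y)\}$ lies in $[0,\infty)$, and $\rho(X)=\rho_h(X)-\beta(h)$.

Let $\H$ consist of all $h$ obtained in this way. The first identity in \eqref{eq:ded} holds at the translates of all such $X$. These are dense in $\D^d$, and both sides are $1$-Lipschitz.
\end{proof}

\begin{remark}\label{rem:boundary}
Steps 1 and 2 also apply when $p=0$ or $d=0$. For $p=0$ they give $Z=1$ and $\rho=\psi=\E$, as stated by WWZ. For $d=0<p$, the deductible menu is efficient if and only if $\rho$ and $\psi$ both lie between $\ES_p^\lambda$ and $\ES_q$ for some $q\in[0,p]$, where $\lambda=\frac{q(1-p)}{p(1-q)}$. Indeed, by \eqref{eq:c} a subgradient density $Z$ of either risk measure at $\id_H$ equals $c$ on $H$, and $\E[Z\,\cdot\,]$ lies below that risk measure. The lower bound then follows from (F3). Conversely, both bounds equal $\E[Y]/(1-q)$ for every $Y\ge0$ with $\P(Y>0)\le1-p$, so all contracts are efficient.
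\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity of the conditions]
All risk measures in this part are law invariant, and those used for (A) and (R) are coherent. Condition (A) follows from Proposition \ref{prop:menu} with $\rho=\psi=\ES_p$. Assume it from now on.

Suppose that no $f\in\M$ has a reversal below $d$, and take $q\in(0,p)$. Let $T$ be a $q$-tail event of $X\in\X_p^d$. Then $X\le d$ on $T^c$, and no reversal $a<b$ of $f$ has $a\le d$. So $T$ is a tail event of both $f(X)$ and $\bar f(X)$, and $\M$ is efficient for $\rho=\psi=\ES_q$. If there is no reversal above $d$, the same conclusion holds for $q\in(p,1)$, since then $X>d$ on $T$.

Neither of these $\ES_q$ is a mixture on $\D^d$. For a mixture, $A\mapsto\rho(-d\id_A)$ is additive on events of probability at most $p$, and $A\mapsto\rho(\id_A)$ is additive on events of probability at most $1-p$. The first property fails for $\ES_q$ with $0<q<p$, and the second for $q>p$. So (R) is necessary.

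For (C), it suffices by the symmetry between $(f,\psi)$ and $(\bar f,\rho)$ to treat the two conditions on $f$. If one of them fails, we find a mixture $\rho$ and a convex risk measure $\psi\ge\rho$ that differ on $\D^d$ but agree at $f(X)$ for all $f\in\M$ and $X\in\X_p^d$. By Proposition \ref{prop:menu}, $\M$ is efficient for such a pair, so \eqref{eq:identify} fails.

If all $f\in\M$ are bounded by $s<\infty$, take $\rho=\E$ and $\psi=\max\{\E,\ES_p-s\}$. These differ at $t\id_H$ for $\P(H)=1-p$ and large $t$.

Suppose instead that $f(d)\le s<d$ for all $f\in\M$. Let $q=p/(2-p)$. The distortion functions of $\ES_q$ and $\ES_p^{1/2}$ agree on $[0,1-p]\cup\{1\}$. Their difference is at most $q/2$, with equality at $1-q$. Hence
$$\ES_q(Y)-\ES_p^{1/2}(Y)\le\frac q2\big(\VaR_p(Y)-\essinf Y\big),$$
with equality for $Y=t\id_B$, where $t\ge0$ and $\P(B)=1-q$. The convex risk measure
\begin{equation}\label{eq:phi}
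\phi_s=\max\{\ES_p^{1/2},\ \ES_q-qs/2\}
\end{equation}
therefore equals $\ES_p^{1/2}$ on $\D^s$ and exceeds it at $t\id_B$ for $t>s$. By (A), $f(X)\in\D^s$ for $f\in\M$ and $X\in\X_p^d$. So we may take $\rho=\ES_p^{1/2}$ and $\psi=\phi_s$, which differ at $d\id_B\in\D^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: sufficiency of the conditions]
Under (A), the implication ``$\Leftarrow$'' in \eqref{eq:identify} follows from Proposition \ref{prop:menu}. For the converse, let $\M\subset\Eff$. In case (iii), Lemma \ref{lem:quota} shows that $\rho$ and $\psi$ agree on $\D^d$ with a coherent risk measure, so (iii) follows from (i).

We prove (i) and (ii) together. Thus $\rho$ and $\psi$ are convex, (A) and (R) hold, and either (C) holds or both risk measures are coherent. Fix $H$ with $\P(H)=1-p$, and put $L=H^c$. Choose reversals $a_L<b_L<d$ and $d<a_H<b_H$ of contracts in $\M$. Lemma \ref{lem:reversal}, applied on $L$ and on $H$, gives a finitely additive $z:\mathcal F\to\R$, vanishing on null sets, such that
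\begin{equation}\label{eq:slope}
t\mapsto\chi(t\id_A+X\id_{A^c})\ \text{ is affine on }[a_S,b_S]\text{ with slope }z(A)
\end{equation}
whenever $S\in\{L,H\}$, $A\subset S$ and $X\in\S_H$. For simple $X\ge0$, write $z(X)$ for the integral of $X$ and put $e(X)=\chi(X)-z(X)$. The function $e$ is convex. Our goal is to show that $\rho=\psi=z$ on $\B_H$.

\emph{Step 1: two-valued losses.} For an event $G\supset H$ and $t\ge0$, define
$$n_G(t)=\min_{0\le v\le t}\{\rho((t-v)\id_G)+\psi(v\id_G)\}.$$
If $x\le d\le x+t$ and $x+t\id_G\in\S_H$, then
\begin{equation}\label{eq:two}
\chi(x+t\id_G)=x+n_G(t).
\end{equation}
Here ``$\le$'' holds because $V=v\id_G$ is admissible in the definition of $\chi$. The inequality ``$\ge$'' follows from \eqref{eq:value}, since $0\le f(x+t)-f(x)\le t$ for anchored $f$.

We claim that $n_G$ is linear on $[0,d]$. In the coherent case, $n_G(t)=t\min\{\rho(\id_G),\psi(\id_G)\}$. Under (C), take $X=d-t+t\id_G$ with $t\in[0,d]$. Since $X\le d$, we have $0\le f(X)\le f(d)$ and $0\le\bar f(X)\le\bar f(d)$ for $f\in\M$. Letting $f(d)\to0$ in \eqref{eq:value} gives $\chi(X)=\rho(X)$, and letting $\bar f(d)\to0$ gives $\chi(X)=\psi(X)$. Thus $n_G(t)=\rho(t\id_G)=\psi(t\id_G)$ on $[0,d]$. This function is convex and vanishes at $0$. Taking $v=d/2$ gives $n_G(d)\le2n_G(d/2)$, so it is linear on $[0,d]$.

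\emph{Step 2: $z$ is a common minorant.} By \eqref{eq:two}, $\chi(x\id_L+y\id_H)=x+n_H(y-x)$ for $0\le x\le d\le y$. By \eqref{eq:slope} with $A=L$, the function $n_H$ is affine with slope $1-z(L)$ on $[y-b_L,y-a_L]$ for every $y\ge d$. These intervals cover $[d-b_L,\infty)$. Together with Step 1, this gives $n_H(t)=(1-z(L))t$ for all $t\ge0$. Now \eqref{eq:slope} with $A=H$ shows that $z(H)=1-z(L)$. Consequently,
\begin{equation}\label{eq:zero}
e(x\id_L+y\id_H)=0\qquad\text{for }0\le x\le d\le y.
\end{equation}

Consider the simple random variables with values in $[a_L,b_L]$ on $L$ and in $[a_H,b_H]$ on $H$. Changing one value at a time and using \eqref{eq:slope}, we see that $e$ is constant on this set. By \eqref{eq:zero} the constant is $0$. Let $X_0$ take the midpoints of the two intervals as its values on $L$ and $H$. For any simple $X\ge0$, the segment from $X_0$ to $X$ has an initial part inside the set, so convexity gives $e(X)\ge0$.

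Since $\rho,\psi\ge\chi$ and $z(\Omega)=1$, it follows that $\rho,\psi\ge z$ on all simple random variables. In particular $z(A)\ge-\rho(-\id_A)\ge0$, so $z$ is a charge. By continuity, $\rho,\psi\ge z$ on $\X$. Likewise, $e$ extends to a continuous nonnegative convex function on $\X_+$, whose zero set is closed and convex.

\emph{Step 3: further zeros of $e$.} Let $A\subset L$. By Step 1 with $G=A^c$, the function $x\mapsto\chi(x\id_A+d\id_{A^c})$ is affine on $[0,d]$ and equals $d$ at $x=d$. Its slope is $z(A)$ by \eqref{eq:slope}. Hence
\begin{equation}\label{eq:low}
e(d\id_{A^c})=0\qquad\text{for }A\subset L.
\end{equation}

Let $A\subset H$ and $y\ge d$. The convex function $t\mapsto e(d\id_L+y\id_A+t\id_{H\setminus A})$ on $[0,\infty)$ is constant on $[a_H,b_H]$ by \eqref{eq:slope}, so it attains its minimum there. It vanishes at $t=y$ by \eqref{eq:zero}. Thus $e$ vanishes at $X_y=d\id_L+y\id_A+a_H\id_{H\setminus A}$, and also at the constant $d$. For fixed $t\ge0$, the convex combination $(1-t/y)d+(t/y)X_y$ tends to $d+t\id_A$ as $y\to\infty$. Therefore
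\begin{equation}\label{eq:high}
e(d+t\id_A)=0\qquad\text{for }A\subset H,\ t\ge0.
\end{equation}

\emph{Step 4: from $\chi$ to $\rho$ and $\psi$.} The set $K=\{Y\in\X:\psi(Y)=z(Y)\}$ is closed, convex and invariant under adding constants. If $X\in\S_H$ and $e(X)=0$, then \eqref{eq:value} and $\rho,\psi\ge z$ imply $f(X)\in K$ for all $f\in\M$. By \eqref{eq:low} and \eqref{eq:high}, $K$ contains
$$f(d)\id_{A^c}\quad(A\subset L)\qquad\text{and}\qquad(f(y)-f(d))\id_A\quad(A\subset H,\ y\ge d).$$
It follows that $K$ contains $d\id_{A^c}$ for $A\subset L$, and $t\id_A$ for $A\subset H$ and $t\ge0$. Under (C), this is because $K$ is closed and convex and contains $0$. In the coherent case, $K$ is a cone. A contract with a reversal below $d$ has $f(d)>0$, and one with a reversal above $d$ has $f(y)>f(d)$ for some $y>d$, which gives the same conclusion.

For $X\in\S_H$, the variable $X\wedge d$ is a convex combination of variables $d\id_{A^c}$ with $A\subset L$. The variable $(X-d)_+$ is a nonnegative combination of indicators of subsets of $H$. Hence $K$ contains $(1-\varepsilon)(X\wedge d)+\varepsilon\,\big((X-d)_+/\varepsilon\big)$ for $\varepsilon\in(0,1)$, and so it contains $X$. Thus $\psi=z$ on $\B_H$. The same argument with $\bar f$ gives $\rho=z$ on $\B_H$.

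Since $H$ was arbitrary, $\rho=\psi$ on $\D^d$, and Lemma \ref{lem:glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ES}]
The ``if'' part is contained in Proposition \ref{prop:menu}. Conversely, Theorem \ref{thm:main} (i) gives $\rho=\psi=\ES_p^{\lambda,Q}$ on $\X$. We adapt the argument of Lemma 5.3 of WWZ to charges. By repeatedly halving an event and keeping the half with more $Q$-mass, we find decreasing events $A_k$ with $\P(A_k)=2^{-k}\le Q(A_k)$. Then $X_k=-2^k\id_{A_k}\to0$ almost surely, while $\rho(X_k)\le-(1-\lambda)$. Lower semicontinuity forces $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
The coherent case follows from Example \ref{ex:step}, since the empty menu fails (R). A finite menu satisfying (A) and (C) contains a contract equal to $0$ on $[0,d]$ and one equal to $\iota$ on $[0,d]$. Neither has a reversal below $d$, so (R) requires a third. This gives the lower bound for convex risk measures, and hence for monetary ones.

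For the upper bound, let $g(x)=x/2$ except that $g(d/2)=g(2d)=d/2$. This contract is anchored, with reversals $d/2<3d/4$ and $3d/2<2d$. If $g\in\Eff$, then \eqref{eq:value} gives $\chi(X)=\rho(X/2)+\psi(X/2)$ for all $X\in\S_H$ that avoid the values $d/2$ and $2d$. By continuity this holds on $\X_p^d$, so $\iota/2\in\Eff$. By Theorem \ref{thm:main} (iii), $\{0,\iota,g\}$ identifies ES among monetary risk measures, and hence among convex ones.
\end{proof}

\subsection{Technical lemmas}\label{sec:lemmas}

The first lemma shows that a contract which is efficient throughout $\X_p^d$ is also optimal among divisions of the loss that are not functions of the loss.

\begin{lemma}\label{lem:value}
Let $\rho$ and $\psi$ be monetary, and let $f\in\Eff$. Then $\chi(X)=\rho(\bar f(X))+\psi(f(X))$ for every simple $X\in\X_p^d$. If $f$ is anchored, this holds for every $X\in\S_H$.
\end{lemma}

\begin{proof}
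Let $X=\sum_ix_i\id_{A_i}$ with distinct $x_i$, and let $V$ be simple with $0\le V\le X$. Choose a partition $B_1,\dots,B_m$ on whose cells both $X$ and $V$ are constant. For each $i$, choose distinct points $x_{i,n}\to x_i$, all in $[0,d]$ if $x_i\le d$ and all in $(d,\infty)$ otherwise. Passing to a subsequence, we may assume that $f(x_{i,n})\to w_i\in[0,x_i]$.

Put $X_n=x_{i,n+j}$ on $B_j\subset A_i$. Then $X_n\in\X_p^d$, and for large $n$ it takes different values on different cells. So $V\wedge X_n=g_n(X_n)$ for some contract $g_n$. Comparing $f$ with $g_n$ at $X_n$ and letting $n\to\infty$ gives
$$\rho(X-W)+\psi(W)\le\rho(X-V)+\psi(V),\qquad\text{where }W=\sum_iw_i\id_{A_i}.$$
Since $W=g(X)$ for a contract $g$, the left side is at least $\rho(\bar f(X))+\psi(f(X))$. By continuity, simple $V$ suffice in the definition of $\chi$, and the first claim follows.

For $X\in\S_H$, replace the value $d$ on $H$ by $d+\varepsilon$, let $\varepsilon\downarrow0$, and use the continuity of $f$ at $d$.
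\end{proof}

The next lemma is the key step. One reversal makes $\chi$ affine in the loss on any event on the same side of $d$, with a slope that does not depend on the losses elsewhere.

\begin{lemma}\label{lem:reversal}
Let $\rho$ and $\psi$ be convex, and let $f\in\J^d\cap\Eff$ have a reversal $a<b$. Put $S=H^c$ if $b<d$, and $S=H$ if $a>d$. For each event $A\subset S$ there is $z(A)\in\R$ such that, for all $X\in\S_H$, the function $t\mapsto\chi(t\id_A+X\id_{A^c})$ is affine on $[a,b]$ with slope $z(A)$. Moreover, $z$ is finitely additive on the subsets of $S$ and vanishes on null sets.
\end{lemma}

\begin{proof}
Write $X_t=t\id_A+X\id_{A^c}$ and $k(t)=\chi(X_t)$, a convex function on $[0,\infty)$. We exchange the ceded parts of $X_a$ and $X_b$:
$$\bar f(X_a)+f(X_b)=X_s,\qquad \bar f(X_b)+f(X_a)=X_{s'},$$
where $s=\bar f(a)+f(b)$ and $s'=\bar f(b)+f(a)$. By the definition of $\chi$ and \eqref{eq:value},
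$$k(s)+k(s')\le k(a)+k(b).$$
We have $s+s'=a+b$. Because $a<b$ is a reversal, $s=a+f(b)-f(a)$ lies outside $[a,b]$. So $a$ and $b$ lie strictly between $s$ and $s'$. If $\ell$ is the chord of $k$ between $s$ and $s'$, then $k(a)+k(b)\ge\ell(a)+\ell(b)$. Hence the convex function $k$ meets its chord at an interior point, and it is affine between $s$ and $s'$. Denote its slope by $\sigma(X)$.

Let $w=(b-a)/2$ and $\Gamma(X)=k((a+b)/2)$. For $X,X'\in\S_H$, apply the midpoint convexity of $\chi$ to the pairs $(X_a,X'_b)$ and $(X_b,X'_a)$. This gives
$$w\,|\sigma(X)-\sigma(X')|\le\Gamma(X)-2\Gamma\Big(\frac{X+X'}2\Big)+\Gamma(X').$$
The function $\gamma(u)=\Gamma((1-u)X+uX')$ is convex and continuous on $[0,1]$. Divide the segment from $X$ to $X'$ into $n$ equal parts, apply the last inequality to each part, and add. The resulting right side is at most the sum of all second differences of $\gamma$ at mesh $1/(2n)$, which telescopes:
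$$w\,|\sigma(X)-\sigma(X')|\le\gamma(1)-\gamma\Big(1-\frac1{2n}\Big)-\gamma\Big(\frac1{2n}\Big)+\gamma(0).$$
Letting $n\to\infty$ shows that $\sigma$ is a constant, which we call $z(A)$. Clearly $z(A)=0$ for null $A$. For disjoint $A,B\subset S$, raising the loss from $a$ to $b$ first on $A$ and then on $B$ shows that $z(A\cup B)=z(A)+z(B)$.
\end{proof}

Linearity on each $\B_H$ produces the ES term, even without law invariance.

\begin{lemma}\label{lem:glue}
Let $\rho$ be monetary. Suppose that for every $H$ with $\P(H)=1-p$ there is a charge $z_H$ with $z_H\le\rho$ on $\X$ and $z_H=\rho$ on $\B_H$. Then $\rho=\ES_p^{\lambda,Q}$ on $\D^d$ for some $\lambda\in[0,1]$ and some charge $Q$. If $\rho$ is law invariant, one can take $Q=\P$.
\end{lemma}

\begin{proof}
Call an event $A$ small if $\P(A)\le\min\{p,1-p\}$. For small $A$, put $\mu(A)=\rho(\id_A)$ and $\nu(A)=-\rho(-d\id_A)/d$. Evaluating $\rho$ at $d+\id_A$ and at $d-d\id_A$ gives
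$$z_H(A)=\mu(A)\ \text{ if }A\subset H,\qquad z_H(A)=\nu(A)\ \text{ if }A\subset H^c.$$
Every small event lies in some $H$ and in some $H^c$. So $\mu$ and $\nu$ are nonnegative and additive on small events, and $z_H\le\rho$ gives $\nu\le\mu$. By partitioning events into small ones, both extend to finitely additive measures on $\mathcal F$. With $\eta=\mu-\nu\ge0$, we obtain
$$z_H(A)=\nu(A)+\eta(A\cap H),\qquad A\in\mathcal F.$$
Taking $A=\Omega$ shows that $\eta(H)=1-\nu(\Omega)=:\lambda\in[0,1]$ for every $H$.

Let $A,A'$ be small events of equal probability. There is an event $G$, disjoint from both, with $\P(G)=1-p-\P(A)$. Then $\eta(A\cup G)=\lambda=\eta(A'\cup G)$. So on small events $\eta$ is a nonnegative additive function of $\P(A)$, and therefore $\eta=\lambda\P/(1-p)$. For $X\in\B_H$, (F1) gives
$$\rho(X)=z_H(X)=\nu(X)+\lambda\E[X|H]=\nu(X)+\lambda\ES_p(X).$$
This extends to $\D^d$ by translation. Take $Q=\nu/(1-\lambda)$ if $\lambda<1$, and $Q=\P$ otherwise. If $\rho$ is law invariant, then $\nu$ is also a function of $\P(A)$ on small events, so $\nu=(1-\lambda)\P$.
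\end{proof}

The last lemma derives coherence from the efficiency of three quota shares. The use of $0$ and $\iota$ to equate the two risk measures is taken from WWZ.

\begin{lemma}\label{lem:quota}
Let $\rho$ and $\psi$ be monetary, and suppose that $0,\iota,\alpha\iota\in\Eff$ for some $\alpha\in(0,1)$. Then there is a coherent risk measure $\phi$ with $\rho=\psi=\phi$ on $\D^d$. It is law invariant if $\rho$ is.
\end{lemma}

\begin{proof}
By \eqref{eq:value} and continuity, on each $\B_H$ we have
$$\chi(X)=\rho(X)=\psi(X)=\rho((1-\alpha)X)+\psi(\alpha X).$$
The set $\D^d$ is closed under multiplication by numbers in $[0,1]$. Hence, on $\D^d$,
\begin{equation}\label{eq:quota}
\rho=\psi\qquad\text{and}\qquad\rho(X)=\rho(\alpha X)+\rho((1-\alpha)X).
\end{equation}

Let $\|U\|,\|V\|\le d/4$. Adding constants, we can make $U$ and $V$ nonnegative with $\VaR_p(U+V)=d$, so that $U+V\in\B_H$ for some $H$. Then $\rho(U+V)=\chi(U+V)\le\rho(U)+\psi(V)$. Since $V\in\D^d$, we conclude that
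$$\rho(U+V)\le\rho(U)+\rho(V)\qquad\text{whenever }\|U\|,\|V\|\le d/4.$$

We now use the classical argument for subadditive functions. For $X\in\X$ and small $t>s>0$,
$$\rho(tX)\le\lfloor t/s\rfloor\rho(sX)+s\|X\|.$$
So $\rho(tX)/t\le\liminf_{s\downarrow0}\rho(sX)/s$, and the limit $\phi(X)=\lim_{s\downarrow0}\rho(sX)/s$ exists. It is monetary, positively homogeneous and subadditive, and it inherits law invariance from $\rho$.

Finally, for $X\in\D^d$, iterating \eqref{eq:quota} $n$ times gives $\rho(X)=\sum_j\rho(s_jX)$, where the $s_j>0$ sum to $1$ and are at most $\max\{\alpha,1-\alpha\}^n$. Letting $n\to\infty$ yields $\rho(X)=\phi(X)$.
\end{proof}

\section{Concluding remarks}

The contracts in $\I_1^d$ force risk measures to be linear in the losses above $d$, but they leave the assessment of smaller losses largely free. To single out ES, a menu must also contain a contract that violates the no-sabotage condition below $d$. With this correction, the programme of WWZ succeeds, with as few as one contract and without law invariance.

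Our classification of menus is complete for coherent and for convex risk measures. For general monetary risk measures it covers the menus that contain no insurance, full insurance and one further quota share. We do not have an exact criterion for the remaining menus in that class. Example \ref{ex:lattice} shows that (A), (R) and (C) are not enough there, and that the arithmetic of the payments can matter.

\end{document}
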